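# Commensurated subgroups of micro-supported groups with arbitrary quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace and Le Boudec proved that certain commensurated subgroups force a minimal micro-supported action of a finitely generated group to be an almost boundary with compressible open sets. They assume that all proper quotients of the group are virtually nilpotent. We obtain a stronger conclusion without assuming virtually nilpotent quotients, finite generation or minimality. We also prove a trichotomy for all commensurated subgroups of finitely generated, topologically transitive, micro-supported groups. Finally, we show that every infinite commensurated subgroup of a finitely generated weakly branch group contains a non-trivial normal subgroup.

## 1. Introduction

Throughout, $X$ is a non-empty compact Hausdorff space, $\Gamma\le \mathrm{Homeo}(X)$, and $U,V,W$ denote **non-empty open** sets. For $H\le\Gamma$, let $H_V$ be the subgroup fixing $X\setminus V$ pointwise, and let $H_V'$ be its derived subgroup. We use the following terminology.

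- $H$ is *micro-supported* if $H_V\ne1$ for all $V$. It is *topologically transitive* if every non-empty invariant open set is dense.
- $U$ is *$H$-compressible* if for every $V$ there is $h\in H$ with $hU\subseteq V$. For minimal actions this agrees with the definition in [CL].
- $X$ is an *almost boundary* if it is minimal and has an invariant finite clopen partition such that the stabiliser of each block acts strongly proximally on that block.
- $\Lambda\le\Gamma$ is *commensurated* if $[\Lambda:\Lambda\cap g\Lambda g^{-1}]<\infty$ for all $g\in\Gamma$. It is *core-free* if it contains no non-trivial normal subgroup of $\Gamma$.
- $\Gamma$ is *monolithic* if it has a smallest non-trivial normal subgroup, called its *monolith*.

### Previously known results

**Theorem 0** (Caprace–Le Boudec [CL, Theorems 1.1 and 5.4(i)]). *Let $\Gamma$ be finitely generated, minimal and micro-supported, with every proper quotient virtually nilpotent. Let $\Lambda$ be a commensurated subgroup, and assume one of the following.*

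1. *$\Lambda$ has infinite index and is not virtually contained in a normal subgroup of infinite index.*
2. *All normal subgroups of $\Gamma$ are finitely generated, and $\Lambda$ is not commensurate to a normal subgroup.*

*Then $X$ is an almost boundary with a compressible open set, and $\Gamma$ is monolithic.*

Using an appendix by Francoeur, they deduce that every commensurated subgroup of a finitely generated branch group is commensurate to a normal subgroup. Wesolek [W] had proved this for just-infinite branch groups. To my knowledge these remain the strongest results of their kind.

The hypothesis on quotients is a real restriction. For example, finitely generated weakly branch groups can have non-abelian free quotients [P].

### New results

Consider the following condition on a subgroup $\Lambda\le\Gamma$.

> **(F)** Every non-trivial normal subgroup of $\Gamma$ contains a finite set $S$ such that $\langle S,\Lambda\rangle$ contains a non-trivial normal subgroup of $\Gamma$.

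It holds for every $\Lambda$ if all normal subgroups are finitely generated, or if $\Gamma$ has a finitely generated monolith. It also holds in both cases of Theorem 0.

**Theorem A.** *Let $\Gamma$ be micro-supported and topologically transitive. Suppose that $\Gamma$ has an infinite core-free commensurated subgroup satisfying* (F). *Then:*

1. *The action is minimal and has a compressible open set.*
2. *$\Gamma$ is monolithic, and its monolith is a direct product $M_1\times\dots\times M_d$ of non-abelian simple groups.*
3. *There is a $\Gamma$-invariant clopen partition $X=X_1\sqcup\dots\sqcup X_d$ with $M_i\le\Gamma_{X_i}$. The action of $M_i$ on $X_i$ is minimal and strongly proximal, and has a compressible open set. In particular, $X$ is an almost boundary.*

**Corollary A′.** *Let $\Gamma$ be finitely generated and micro-supported. Suppose that some infinite commensurated subgroup of infinite index has finite-index image in every proper quotient of $\Gamma$. Then the conclusions of Theorem A hold.*

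Theorem A implies both cases of Theorem 0 (see §4). It needs neither finite generation nor virtually nilpotent quotients, and minimality becomes a conclusion. Condition (F) cannot be dropped, even for finitely generated groups whose proper quotients are cyclic (see §6).

The next theorem says what happens without (F). For $H\le\Gamma$, let $[H]$ be the set of $g\in\Gamma$ that agree locally with elements of $H$ on a dense open subset of $X$. This is the part in $\Gamma$ of the full group of $H$ in the sense of generic dynamics [SWW].

**Theorem B.** *Let $\Gamma$ be finitely generated, micro-supported and topologically transitive, and let $\Lambda$ be any commensurated subgroup. Then at least one of the following holds.*

- (a) *$[\Lambda]$ contains a non-trivial normal subgroup of $\Gamma$.*
- (b) *$\Gamma$ has a non-trivial normal subgroup each of whose elements centralises a finite-index subgroup of $\Lambda$.*
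- (c) *$X$ has a $\Gamma$-compressible open set, and $\Gamma$ is monolithic.*

None of these alternatives can be omitted, and in general $[\Lambda]$ cannot be replaced by $\Lambda$ in (a). For weakly branch groups, however, we get a complete answer. Recall that a group of automorphisms of a locally finite rooted tree $T$ is *weakly branch* if it is transitive on each level and micro-supported on $\partial T$.

**Theorem C.** *Every infinite commensurated subgroup of a finitely generated weakly branch group contains a non-trivial normal subgroup of that group.*

Thus the infinite commensurated subgroups are exactly the preimages of commensurated subgroups of proper quotients. In particular, all commensurated subgroups are commensurate to normal subgroups if and only if this holds in every proper quotient. Proper quotients of branch groups are virtually abelian, so we recover the branch group theorem of [CL] without using finite generation of normal subgroups.

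Two limits should be stated. I do not know whether $X$ must be an almost boundary when $\Gamma$ is minimal and (a) and (b) both fail in Theorem B. Also, the statements about the structure of the completion in [CL, Theorem 5.4(ii),(iii)] are not addressed here.

**Methods and credit.** We use Schlichting completions, but neither uniformly recurrent subgroups nor the structure theory of simple locally compact groups. The main new tools are the subgroup $\Lambda^+$ of Lemma 3, the abelian normal subgroup constructed in §5, and Lemma 7.

Several steps adapt known ideas. Lemma 4 adapts the minorising-set argument of [CRW, §6]. Lemma 5(3) is a discrete relative of [CL, Lemma 4.3]. The arguments for simplicity and strong proximality are of a standard type; compare [CRW, GR]. Lemma 6 follows an idea of [CKRW]. The minimal counterexample in §5 is the valency reduction of [CM]. Combining submodularity with the symmetries of a finite cover, as in Lemma 7, is an idea I know from [Fr].

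## 2. Preliminaries

We write $[a,b]=aba^{-1}b^{-1}$. The following facts are standard.

**Lemma 1.** *Let $H$ be a micro-supported group of homeomorphisms of a Hausdorff space.*

1. *Each $H_V$ is non-abelian and does not have finite exponent.*
2. *Finite-index subgroups of $H$ are micro-supported, and no non-trivial homeomorphism centralises such a subgroup.*
3. *Every non-trivial normal subgroup $N$ of $H$ contains $H_V'$ for some $V$.*
4. *If $H$ is topologically transitive, then such an $N$ is micro-supported, and every finite-index subgroup of $N$ contains a non-trivial normal subgroup of $H$. Moreover, any two non-trivial normal subgroups intersect non-trivially.*

*Proof.* A homeomorphism $g\neq1$ satisfies $gW\cap W=\emptyset$ for some $W$, and then commutes with no non-trivial element of $H_W$. If $g\in H_V$, then $W\subseteq V$. So $H_V$ is non-abelian and $H$ has trivial centraliser.

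Suppose $H_V$ has finite exponent. Choose $g\in H_V$ and $x\in V$ whose $\langle g\rangle$-orbit has the largest possible length $k$. Choose $W\subseteq V$ containing $x$ with $W,gW,\dots,g^{k-1}W$ pairwise disjoint. By maximality, $g^k$ is the identity on $W$. Take $c\in H_W$ moving a point $y$. Then $(gc)^jy=g^jcy\ne y$ for $1\le j\le k$, a contradiction. This proves (1). Since each $H_V$ is infinite, (2) follows.

If $g\in N$ and $gV\cap V=\emptyset$, then $[a,b]=[[a,g],b]\in N$ for all $a,b\in H_V$. This proves (3).

For (4), given $W$, choose $h\in H$ with $W\cap hV\neq\emptyset$. Then $1\ne H'_{W\cap hV}\le N_W$. A subgroup of index $k$ in $N$ contains $\langle n^{k!}:n\in N\rangle$, which is normal in $H$ and non-trivial by (1). Finally, normal subgroups with trivial intersection commute, which (2) excludes. ∎

Following [CRW], call a family $\mathcal U$ of non-empty open sets *minorising for $H$* if every $V$ contains $hU$ for some $h\in H$ and $U\in\mathcal U$. We shall use this observation:

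> **(M)** If $H$ is topologically transitive and has a finite minorising family, then it has a compressible open set $U$. If $H$ is also micro-supported, then it is monolithic.

Indeed, transitivity lets us choose translates of the members of the family with non-empty intersection $U$, and this $U$ is compressible. By Lemma 1(3), every non-trivial normal subgroup then contains $H_U'\ne1$.

Let $\Lambda\le\Gamma$ be commensurated. Call a subset of $\Gamma$ *bounded* if it lies in finitely many left cosets of $\Lambda$. Double cosets of $\Lambda$ are bounded, so finite products of bounded sets are bounded. The elements that centralise some finite-index subgroup of $\Lambda$ form a normal subgroup $\mathrm{vC}(\Lambda)$ of $\Gamma$.

If $\Lambda$ is also core-free, its *Schlichting completion* $G$ is the closure of $\Gamma$ in $\mathrm{Sym}(\Gamma/\Lambda)$; see [SW, §3]. It is a totally disconnected locally compact group containing $\Gamma$ densely. The closure $K$ of $\Lambda$ is a compact open subgroup with $K\cap\Gamma=\Lambda$, and $K$ contains no non-trivial subgroup normalised by $\Gamma$. By density, intersecting with $\Gamma$ preserves indices between open subgroups, and closed subgroups normalised by $\Gamma$ are normal in $G$.

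## 3. Proof of Theorem B

In this section $\Gamma$ is micro-supported. For $H\le\Gamma$ and $g\in\Gamma$, let $D(g,H)$ be the open set of points near which $g$ agrees with some element of $H$. Put
$$E(g,H)=X\setminus\overline{D(g,H)}.$$
Thus $g\in[H]$ if and only if $E(g,H)=\emptyset$. We have
$$D(fg,H)\supseteq D(g,H)\cap g^{-1}D(f,H),\qquad D(g^{-1},H)=gD(g,H).$$
Hence $[H]$ is a subgroup containing $H$. Clearly $[gHg^{-1}]=g[H]g^{-1}$. We need three further properties.

- **(E1)** $E(fg,H)=E(g,H)$ for $f\in[H]$. Indeed, the displayed inclusion gives $\overline{D(fg,H)}\supseteq\overline{D(g,H)}$, and using $f^{-1}$ gives the reverse inclusion.
- **(E2)** If $g\in\Gamma_V$, then $E(g,H)\subseteq\overline V$. Indeed, $g$ agrees with the identity off $\overline V$.
- **(E3)** $E(g,H)$ is invariant under $H\cap g^{-1}Hg$. Indeed, for $h$ in this group, $h^{-1}D(g,H)=D(gh,H)=D((ghg^{-1})g,H)=D(g,H)$.

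In Lemmas 2–4, $\Lambda$ is a commensurated subgroup such that **$[\Lambda]$ is core-free**.

**Lemma 2.** *If $\mathrm{vC}(\Lambda)=1$, then $\Lambda$ is micro-supported.*

*Proof.* Given $V$, choose $W$ with $\overline W\subseteq V$ and $1\ne g\in\Gamma_W$. There is a conjugate $H$ of $\Lambda$ with $g\notin[H]$. By (E2) and (E3), $E=E(g,H)$ is a non-empty open subset of $V$ that is invariant under a finite-index subgroup $\Lambda_1$ of $\Lambda$.

Choose $1\ne f\in\Gamma_E$. Since $f\notin\mathrm{vC}(\Lambda)$, some $\lambda\in\Lambda_1\cap f^{-1}\Lambda f$ does not commute with $f$. Then $1\ne[f,\lambda]\in\Lambda\cap\Gamma_E\le\Lambda_V$. ∎

**Lemma 3.** *There is a commensurated subgroup $\Lambda^+$ with $\Lambda\le\Lambda^+\le[\Lambda]$ and the following property. For each $s\in\Gamma$ there is a finite family $\mathcal U_s$ of non-empty open sets such that, whenever $\Gamma_V$ meets $s\Lambda^+s^{-1}\setminus\Lambda^+$, the set $\overline V$ contains a member of $\mathcal U_s$.*

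*Proof.* Let $G$ and $K$ be as in §2. For a compact open subgroup $J\le G$, let $P_J$ be the closure of $[J\cap\Gamma]$ in $G$. It is a subgroup containing $J$, so it is open. The subgroup $[J\cap\Gamma]$ is relatively open, hence closed, in $\Gamma$. Thus $P_J\cap\Gamma=[J\cap\Gamma]$.

The family $(P_J)$ is directed downwards and invariant under conjugation by $\Gamma$. So $L=\bigcap_JP_J$ is a closed normal subgroup of $G$. Set
$$\Lambda^+=\Gamma\cap KL.$$
This subgroup is commensurated, because $KL/L$ is compact and open in $G/L$. It lies in $[\Lambda]$, because $KL\le P_K$.

Fix $s\in\Gamma$. The compact set $C=sKs^{-1}\setminus KL$ is disjoint from $L$, hence from some $P_J$. Cover $C$ by finitely many cosets $P_Jg_1,\dots,P_Jg_r$ with $g_i\in\Gamma\setminus P_J$. Let $\mathcal U_s$ consist of the non-empty sets $E(g_i,J\cap\Gamma)$.

Suppose $g\in\Gamma_V$ lies in $s\Lambda^+s^{-1}\setminus\Lambda^+$. Then $g\in LC$, so $gg_i^{-1}\in P_J\cap\Gamma=[J\cap\Gamma]$ for some $i$. By (E1) and (E2),
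$$E(g_i,J\cap\Gamma)=E(g,J\cap\Gamma)\subseteq\overline V.\qquad∎$$

**Lemma 4.** *Suppose $\mathrm{vC}(\Lambda)=1$. If $H\le\Gamma$ is finitely generated and $\bigcap_{h\in H}h\Lambda^+h^{-1}=1$, then $H$ has a finite minorising family.*

*Proof.* Let $S$ be a finite symmetric generating set of $H$. Given $V$, choose $W$ with $\overline W\subseteq V$. By Lemma 2 there is $1\ne\lambda\in\Lambda_W$.

Choose $h\in H$ of minimal word length with $h\lambda h^{-1}\notin\Lambda^+$. Then $h\neq1$, and minimality gives $h\lambda h^{-1}\in s\Lambda^+s^{-1}\setminus\Lambda^+$ for some $s\in S$. This element lies in $\Gamma_{hW}$. By Lemma 3, $h\overline W$ contains some $U\in\mathcal U_s$, so $h^{-1}U\subseteq V$. Hence $\bigcup_{s\in S}\mathcal U_s$ is minorising. ∎

**Proof of Theorem B.** Suppose (a) and (b) fail. Then $[\Lambda]$ is core-free and $\mathrm{vC}(\Lambda)=1$. So $\Lambda^+$ is core-free, and Lemma 4 applies with $H=\Gamma$. Now (M) gives (c). ∎

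## 4. Proof of Theorem A

**Lemma 5.** *Let $\Gamma$ be micro-supported and topologically transitive. Let $\Lambda$ be a core-free commensurated subgroup satisfying* (F), *and let $1\ne N\trianglelefteq\Gamma$.*

1. *We have $\bigcap_{n\in N}n\Lambda n^{-1}=1$.*
2. *There is a finite set $S\subseteq N$ with the following property. Choose any $s'\in s\Lambda$ for each $s\in S$, and put $H=\langle s':s\in S\rangle$. Then $H\Lambda$ is a subgroup containing a non-trivial normal subgroup of $\Gamma$.*
3. *Every such $H$ satisfies $\bigcap_{h\in H}h\Lambda h^{-1}=1$ and fixes no non-empty open set pointwise.*

*Proof.* (1) Suppose $Q_0=\bigcap_{n\in N}n\Lambda n^{-1}\ne1$. This group is normalised by $N\Lambda$. Since $N$ has trivial centraliser, $Q=Q_0\cap N$ contains $[Q_0,N]\ne1$.

Each conjugate $gQg^{-1}$, $g\in\Gamma$, is a bounded normal subgroup of $N$. It is normalised by $g\Lambda g^{-1}$, so it has only finitely many $\Lambda$-conjugates. Hence any finite subset $S$ of the normal closure of $Q$ in $\Gamma$ lies in a finite product $B$ of conjugates of $Q$ that is normalised by $\Lambda$. Since $B$ is bounded, $\Lambda$ has finite index in the group $B\Lambda\supseteq\langle S,\Lambda\rangle$.

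By (F), $\Lambda$ therefore contains a finite-index subgroup of a non-trivial normal subgroup of $\Gamma$. By Lemma 1(4), this contradicts core-freeness.

(2) By (F), choose a finite symmetric set $S_0\subseteq N$ containing $1$ such that $O=\langle S_0,\Lambda\rangle$ contains a non-trivial normal subgroup $N_1$ of $\Gamma$. The set $\Lambda S_0\Lambda$ is a finite union of left cosets of $\Lambda$, each represented by a $\Lambda$-conjugate of an element of $S_0$. Let $S\subseteq N$ be a set of such representatives.

With $S'=\{s':s\in S\}$ we have $\Lambda S_0\Lambda=S'\Lambda$. By induction, $(\Lambda S_0\Lambda)^k=(S')^k\Lambda$ for all $k\geq1$. Hence $O=H\Lambda=\Lambda H$.

(3) We have $\bigcap_{h\in H}h\Lambda h^{-1}=\bigcap_{o\in O}o\Lambda o^{-1}$, which is trivial by (1) applied to $N_1$.

Suppose $H$ fixes $V$ pointwise. Then $R=(N_1)_V$ centralises $H$. Thus $R\cap\Lambda\le\bigcap_{h\in H}h\Lambda h^{-1}=1$, so bounded subsets of $R$ are finite.

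Since $R\le O=\Lambda H$, every $R$-conjugate of an element $r\in R$ lies in the bounded set $\Lambda r\Lambda$. So $r$ centralises a finite-index subgroup of $R$. But $R$ is micro-supported on $V$ by Lemma 1(4). This contradicts Lemma 1(2). ∎

**Proof of Theorem A.** Let $\Lambda$ be the given subgroup.

*Step 1: $[\Lambda]$ is core-free and $\mathrm{vC}(\Lambda)=1$.*

Suppose $1\neq N\trianglelefteq\Gamma$ lies in $[\Lambda]$, and take $S\subseteq N$ from Lemma 5(2). The finitely many dense open sets $D(s^{-1},\Lambda)$, $s\in S$, have a common point. Hence there are $V$ and $\lambda_s\in\Lambda$ such that every $s'=s\lambda_s$ fixes $V$ pointwise. This contradicts Lemma 5(3).

If $\mathrm{vC}(\Lambda)\ne1$, then Lemma 5, with $s'=s$, gives a finitely generated $H\le\mathrm{vC}(\Lambda)$ with $\bigcap_{h\in H}h\Lambda h^{-1}=1$. But $H$ centralises a finite-index subgroup of the infinite group $\Lambda$, a contradiction.

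*Step 2: compressibility.*

The commensurated subgroup $\Lambda^+$ of Lemma 3 is core-free. It satisfies (F) because it contains $\Lambda$. By Lemma 5 applied to $\Lambda^+$, every non-trivial normal subgroup $N$ contains a finitely generated $H$ with $\bigcap_{h\in H}h\Lambda^+h^{-1}=1$. By Lemma 4, $N$ has a finite minorising family.

Taking $N=\Gamma$ and using (M), we see that $\Gamma$ has a compressible open set and a monolith $M$. Taking $N=M$, we get a finite minorising family $\mathcal U$ for $M$.

*Step 3: the partition and minimality.*

Every non-empty $M$-invariant open set contains one of the finitely many sets $MU$, $U\in\mathcal U$. So minimal non-empty $M$-invariant open sets exist and are finite in number. Call them $X_1,\dots,X_d$. They are pairwise disjoint, and $M$ acts minimally on each. The group $\Gamma$ permutes them, and does so transitively because it is topologically transitive.

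Let $Z=X\setminus\bigcup_iX_i$. The elements of $M$ that fix a neighbourhood of $Z$ pointwise form a normal subgroup of $\Gamma$. It contains $M_V\ne1$ whenever $\overline V\subseteq X_1$, so it equals $M$. Thus every finitely generated subgroup of $M$ fixes a neighbourhood of $Z$ pointwise.

Lemma 5, with $N=M$ and $s'=s$, now forces $Z=\emptyset$. So the $X_i$ form a clopen partition of $X$, and $\Gamma$ acts minimally.

*Step 4: the simple factors.*

The members of $\mathcal U$ contained in $X_1$ are minorising for the action of $M$ on $X_1$. By (M), some $U\subseteq X_1$ is $M$-compressible in $X_1$. Let $\mathcal C_i$ be the set of $\Gamma$-translates of $U$ contained in $X_i$. They cover $X_i$. Each is $M$-compressible in $X_i$, because $M$ is normal. Put
$$M_i=\langle M_W':W\in\mathcal C_i\rangle\le\Gamma_{X_i}.$$
These groups are non-trivial, have disjoint supports and are permuted by $\Gamma$. Hence $M=M_1\times\dots\times M_d$, and $M$ acts on $X_i$ through $M_i$. Each $M_i$ is non-abelian by Lemma 1.

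A non-trivial normal subgroup $Q$ of $M_i$ is normal in $M$. By Lemma 1, it contains $M_V'$ for some $V$, and necessarily $V\subseteq X_i$. Every $W\in\mathcal C_i$ has an $M$-translate in $V$, so $M_W'\le Q$. Thus $Q=M_i$, and $M_i$ is simple.

*Step 5: strong proximality.*

Fix $y\in X_i$, and let $Y$ be the union of the members of $\mathcal C_i$ that contain $y$. We claim that $M_W$ preserves $Y$ for each $W\in\mathcal C_i$. If $y\in W$, this holds because $W\subseteq Y$. If $y\notin W$, it holds because $M_W$ fixes $y$ and preserves $\mathcal C_i$. So $Y$ is a non-empty $M_i$-invariant open set, and $Y=X_i$.

Let $\mathcal O$ be the $M_i$-orbit closure of a Radon probability measure on $X_i$. The function $\nu\mapsto\nu(\{y\})$ is upper semicontinuous, so it attains a maximum $\alpha$ at some $\nu\in\mathcal O$.

Suppose $\alpha<1$. Finitely many members of $\mathcal C_i$ containing $y$ cover $X_i$, so one of them, say $W$, has $\nu(W)>\alpha$. Compress $W$ into smaller and smaller neighbourhoods of $y$. A cluster point $\nu'\in\mathcal O$ of the corresponding translates of $\nu$ satisfies $\nu'(\{y\})\ge\nu(W)>\alpha$, a contradiction. Hence $\delta_y\in\mathcal O$. ∎

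**Proof of Corollary A′.** Let $\Lambda$ be the given subgroup. For $1\ne N\trianglelefteq\Gamma$, the group $N\Lambda$ has finite index in $\Gamma$. So it is finitely generated and contains a non-trivial normal subgroup. This gives (F). It also shows that $\Lambda$, which has infinite index, is core-free.

It remains to prove topological transitivity. If it fails, there are disjoint invariant open sets $V,W$, and $N_1=\Gamma_V$ and $N_2=\Gamma_W$ are commuting non-trivial normal subgroups. Write $\Gamma=N_1F\Lambda$ with $F$ finite.

The group $N_2\cap\bigcap_{f\in F}f\Lambda f^{-1}$ is centralised by $N_1$. It therefore lies in every conjugate of $\Lambda$, so it is trivial. Hence $N_2\cap\Lambda$ is finite, and bounded subsets of $N_2$ are finite.

Since $\Gamma=\Lambda F^{-1}N_1$, the conjugacy class of any $g\in N_2$ lies in $N_2\cap\Lambda F^{-1}gF\Lambda$, so it is finite. This contradicts Lemma 1(2). ∎

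**Deduction of Theorem 0.** A commensurated subgroup of a finitely generated virtually nilpotent group is commensurate to a normal subgroup [CL, Proposition 3.5 and Lemma 5.1]. So under the hypotheses of Theorem 0, $N\Lambda$ is commensurate to a normal subgroup of $\Gamma$ whenever $1\ne N\trianglelefteq\Gamma$. In both cases of that theorem, $\Lambda$ is infinite.

In case (1), it follows that $N\Lambda$ has finite index, and Corollary A′ applies. In case (2), it follows that $\Lambda$ is core-free. Condition (F) is then automatic, and Theorem A applies. ∎

## 5. Proof of Theorem C

Let $\Gamma\le\mathrm{Aut}(T)$ be weakly branch, with a finite symmetric generating set $S$. It acts minimally on $\partial T$. Let $L_n$ be the $n$th level of $T$. For a vertex $v$, let $R(v)\le\Gamma$ be the subgroup supported on the rays through $v$.

**Lemma 6.** *An infinite commensurated subgroup $\Lambda\le\Gamma$ fixes no point of $\partial T$, and $\Lambda\cap R(v)\ne1$ for every vertex $v$.*

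*Proof.* Let $\widehat\Lambda$ be the closure of $\Lambda$ in the profinite group $\mathrm{Aut}(T)$. Let $\mathrm{St}(n)\trianglelefteq\mathrm{Aut}(T)$ be the pointwise stabiliser of $L_n$.

The group $\widehat\Lambda\cap\bigcap_{s\in S}s^{-1}\widehat\Lambda s$ is closed and of finite index in $\widehat\Lambda$. It therefore contains $P=\widehat\Lambda\cap\mathrm{St}(n)$ for some $n$. Then $sPs^{-1}\le P$ for all $s\in S$, so $\Gamma$ normalises the infinite group $P$.

The fixed-point set of $P$ in $\partial T$ is closed, proper and $\Gamma$-invariant, hence empty. The centraliser $C_\Gamma(P)$ is normal in $\Gamma$, hence trivial by Lemma 1(2),(4). So $\Lambda$ has no fixed point and has trivial centraliser in $\Gamma$. The same applies to its finite-index subgroups, since they are also infinite and commensurated.

Choose $1\ne f\in R(v)$, and choose $\lambda\in\mathrm{Stab}_\Lambda(v)\cap f^{-1}\Lambda f$ not commuting with $f$. Then $1\ne[f,\lambda]\in\Lambda\cap R(v)$. ∎

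### A lemma on modules

For subgroups $P,P'$ of an abelian group, put $\delta(P,P')=[P:P\cap P']\in\{1,2,\dots,\infty\}$. If $\psi$ is a homomorphism from the ambient group, with kernel $Z$, then
$$\delta(P\cap Z,P'\cap Z)\,\delta(\psi P,\psi P')\le\delta(P,P').\tag{1}$$
Indeed, $\delta(P,P')=\delta(P\cap Z,P'\cap Z)\,[\psi P:\psi(P\cap P')]$, and $\psi(P\cap P')\le\psi P\cap\psi P'$.

Apply (1) to $P\oplus Q$, $P'\oplus Q'$ and the addition map. This gives
$$\delta(P\cap Q,P'\cap Q')\,\delta(P+Q,P'+Q')\le\delta(P,P')\,\delta(Q,Q').\tag{2}$$

**Lemma 7.** *Let $N\trianglelefteq\Gamma$, and let $I$ be a finite $\Gamma$-set in which every $N$-orbit has at least $k$ elements. Let $Y=\bigoplus_{v\in I}Y_v$ be a $\Gamma$-module with $gY_v=Y_{gv}$, and let $\pi_v\colon Y\to Y_v$ be the projections. Suppose $B\le Y$ is $N$-invariant and*
$$\prod_{s\in S}\delta(B,sB)<2^k.$$
*Then there are subgroups $E_v$ with $B\cap Y_v\le E_v\le\pi_vB$ and $gE_v=E_{gv}$ for all $g\in\Gamma$ and $v\in I$.*

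*Proof.* Let $m=|I|$, and let $\Omega$ be the set of bijections $\omega\colon I\to\{1,\dots,m\}$. The group $\Gamma$ acts on $\Omega$ by $g\omega=\omega\circ g^{-1}$. The group $\mathrm{Sym}(m)$ acts transitively on $\Omega$ by postcomposition. These two actions commute.

Call a family of subgroups $\mathbf P=(P_{\omega,v})_{\omega\in\Omega,\,v\in I}$ *admissible* if
$$B\cap Y_v\le P_{\omega,v}\le\pi_vB\qquad\text{and}\qquad nP_{\omega,v}=P_{n\omega,nv}\quad(n\in N).$$
Define its *cost* by
$$c(\mathbf P)=\prod_{s\in S}\ \prod_{\omega\in\Omega}\ \prod_{v\in I}\delta(P_{s\omega,sv},\,sP_{\omega,v}).$$

*There is an admissible family of cost less than $2^{k|\Omega|}$.* For $Q\le Y$, put
$$\mathrm{gr}_{\omega,v}Q=\pi_v\Big(Q\cap\bigoplus_{\omega(u)\le\omega(v)}Y_u\Big).$$
Then $g\,\mathrm{gr}_{\omega,v}Q=\mathrm{gr}_{g\omega,gv}(gQ)$, so the family $(\mathrm{gr}_{\omega,v}B)$ is admissible. For fixed $s$ and $\omega$, repeated use of (1) along the filtration defined by $s\omega$ gives
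$$\prod_v\delta(\mathrm{gr}_{s\omega,sv}B,\ s\,\mathrm{gr}_{\omega,v}B)=\prod_v\delta(\mathrm{gr}_{s\omega,sv}B,\ \mathrm{gr}_{s\omega,sv}(sB))\le\delta(B,sB).$$
Multiplying over $s$ and $\omega$ proves the claim.

*Some admissible family of minimal cost is independent of $\omega$.* Finite costs are positive integers, so the minimum is attained. Admissible families are closed under termwise sums and intersections. By (2),
$$c(\mathbf P\cap\mathbf Q)\,c(\mathbf P+\mathbf Q)\le c(\mathbf P)\,c(\mathbf Q).$$
Hence the intersection of two minimisers is a minimiser.

The group $\mathrm{Sym}(m)$ acts on admissible families through the index $\omega$ and preserves cost. Intersecting all translates of a minimiser gives a minimiser of the form $P_{\omega,v}=E_v$. It satisfies $nE_v=E_{nv}$ for $n\in N$, and
$$\prod_{s\in S}\prod_{v\in I}\delta(E_{sv},sE_v)<2^k.\tag{3}$$

*This family is $\Gamma$-equivariant.* For $n\in N$, the element $sns^{-1}\in N$ maps the pair $(E_{sv},sE_v)$ to $(E_{snv},sE_{nv})$. So for fixed $s$, the factor $\delta(E_{sv},sE_v)$ is constant on $N$-orbits. If some factor were at least $2$, the product in (3) would be at least $2^k$.

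Thus $E_{sv}\le sE_v$ for all $s$ and $v$. Applying this to $s^{-1}$ and $sv$ gives equality. ∎

### Proof of the theorem

Suppose $\Gamma$ has an infinite core-free commensurated subgroup. Among all such subgroups, choose $\Lambda$ minimising
$$d(\Lambda)=\prod_{s\in S}[\Lambda:\Lambda\cap s\Lambda s^{-1}].$$
Let $G$ be its Schlichting completion and $K=\overline\Lambda$. From now on, closures are taken in $G$.

*Step 1: if $A\trianglelefteq G$ is closed and non-discrete, then $KA$ contains a non-trivial normal subgroup of $\Gamma$.*

The subgroup $\Lambda_A=\Gamma\cap KA$ is infinite and commensurated. For $s\in S$,
$$[\Lambda_A:\Lambda_A\cap s\Lambda_As^{-1}]=[K:K\cap sKAs^{-1}]\le[K:K\cap sKs^{-1}]=[\Lambda:\Lambda\cap s\Lambda s^{-1}].$$
If equality held for all $s\in S$, then $K\cap A\le sKs^{-1}$ for all $s\in S$. The group $K\cap A$ would then be normalised by $\Gamma$, hence trivial, and $A$ would be discrete. So $d(\Lambda_A)<d(\Lambda)$, and $\Lambda_A$ is not core-free.

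*Step 2: $G$ has a non-discrete abelian closed normal subgroup.*

For $x\in\partial T$, put
$$Z_x=\bigcap_{v\text{ on }x}\overline{R(v)}.$$
Then $gZ_xg^{-1}=Z_{gx}$ for $g\in\Gamma$, and $Z_x$ commutes with $Z_y$ when $x\ne y$.

Each $Z_x$ is also abelian. Indeed, let $z,z'\in Z_x$. For each compact open subgroup $J\le K$, Lemma 6 gives $g_J\in J\cap\Gamma$ with $g_Jx\ne x$. Then $z$ commutes with $g_Jz'g_J^{-1}$, which tends to $z'$ as $J$ shrinks.

Therefore
$$A=\overline{\langle Z_x:x\in\partial T\rangle}$$
is an abelian closed normal subgroup of $G$. It is non-discrete because of the following claim.

> **(∗)** Every subgroup of $G$ that contains all the groups $K\cap Z_x$ is non-discrete.

Suppose (∗) fails. Then some compact open subgroup $J\le K$ meets every $Z_x$ trivially. The compact set $C=\bigcup_{s\in S}(J\setminus s^{-1}Js)$ is then disjoint from every $Z_x$. So each ray passes through a vertex $v$ with $C\cap\overline{R(v)}=\emptyset$. By compactness of $\partial T$, this holds for all vertices $v$ of some level $L_n$. Hence
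$$s(J\cap R(v))s^{-1}\le J\cap R(sv)\qquad(s\in S,\ v\in L_n).$$
Thus $\prod_{v\in L_n}(J\cap R(v))$ is a normal subgroup of $\Gamma$ contained in $\Lambda$. It is non-trivial by Lemma 6 applied to $J\cap\Gamma$. This contradiction proves (∗).

*Step 3: some non-trivial normal subgroup of $\Gamma$ centralises all the groups $K\cap Z_x$.*

By Steps 1 and 2, there is $1\ne N\trianglelefteq\Gamma$ with $N\le KA$. The group $A_0=A\cap K$ is normalised by $K$ and by $A$, hence by $N$.

All $N$-orbits on $L_n$ have the same size $k_n$. These sizes are unbounded, since $N$ does not have finite exponent. Fix $n$ with $2^{k_n}>d(\Lambda)$.

In the rest of this step, write $A$ additively and regard it as a $\Gamma$-module under conjugation. For $v\in L_n$, let $C_v$ be the centraliser of $R(v)$ in $A$, and let $Y_v=A/C_v$. Then $Y=\bigoplus_{v\in L_n}Y_v$ is a $\Gamma$-module with $gY_v=Y_{gv}$, and the diagonal map $\varphi\colon A\to Y$ is equivariant.

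The subgroup $B=\varphi(A_0)$ is $N$-invariant. By (1),
$$\delta(B,sB)\le\delta(A_0,sA_0)\le[K:K\cap sKs^{-1}].$$
So Lemma 7 applies with $I=L_n$ and $k=k_n$. Let $F_v\le A$ be the preimage of the resulting subgroup $E_v\le A/C_v$. Then $gF_v=F_{gv}$ for all $g\in\Gamma$, and
$$A_0\cap\overline{R(v)}\ \le\ F_v\ \le\ A_0+C_v.\tag{4}$$
For the first inclusion, note that an element of $A_0\cap\overline{R(v)}$ lies in $C_u$ for every $u\in L_n\setminus\{v\}$. Its image under $\varphi$ therefore lies in $B\cap Y_v\le E_v$.

Put $N_v=N\cap R(v)$, which is non-trivial by Lemma 1(4). It preserves $A_0$ and fixes $C_v$ pointwise. By (4), the subgroup
$$\langle\, ra-a\ :\ v\in L_n,\ r\in N_v,\ a\in F_v\,\rangle$$
lies in $A_0\le K$. It is $\Gamma$-invariant, so it is trivial. Thus $N_v$ centralises $F_v$, and hence $A_0\cap\overline{R(v)}$. The groups $N_u$ with $u\ne v$ also centralise $A_0\cap\overline{R(v)}$.

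Each $K\cap Z_x$ lies in $A_0\cap\overline{R(v)}$ for some $v\in L_n$. So the non-trivial normal subgroup $N_1=\prod_{v\in L_n}N_v$ of $\Gamma$ centralises every $K\cap Z_x$.

*Step 4: the contradiction.*

The centraliser $A_1$ of $N_1$ in $A$ is a closed normal subgroup of $G$. It is non-discrete by Step 3 and (∗). By Step 1, $KA_1$ contains a non-trivial normal subgroup $N_2$ of $\Gamma$. By Lemma 1(4), we may assume $N_2\le N_1$.

Let $g_1,g_2\in N_2$, and write $g_i=h_ia_i$ with $h_i\in K$ and $a_i\in A_1$. The elements $a_1,a_2$ commute with each other and with $g_1,g_2$. Hence $[g_1,g_2]=[h_1,h_2]\in K$.

So the derived subgroup $N_2'$ lies in $\Lambda$. It is normal in $\Gamma$, and non-trivial by Lemma 1. This contradicts core-freeness and proves Theorem C. ∎

## 6. Examples and sharpness

### Condition (F) and alternatives (a) and (b) are needed

We use a group of reversible gates; compare [BKS]. Let $\Sigma=\{0,\dots,4\}$ and $X=\Sigma^{\mathbb Z}$, and let $t$ be the shift.

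For $i\in\mathbb Z$, a possibly empty word $w$ over $\Sigma$, and $\alpha\in\mathrm{Alt}(\Sigma)$, define the gate $\gamma(i,w,\alpha)$ as follows. It applies $\alpha$ to $x_i$ if $x_{i-|w|}\cdots x_{i-1}=w$, and otherwise does nothing. Let $N$ be the group generated by all gates, and let $\Gamma=N\rtimes\langle t\rangle$.

The action is minimal and micro-supported. The group $N$ is locally finite, so $\Gamma$ is amenable. The uniform Bernoulli measure is invariant, so no open set is compressible.

*The group $\Gamma$ is finitely generated.* Let $u$ be a non-empty word, let $b\ne c$ be letters, and choose $\beta\in\mathrm{Alt}(\Sigma)$ with $\beta(c)=b$. With $h=\gamma(i-1,u,\beta)$, we have
$$[\,h\gamma(i,c,\alpha)h^{-1},\ \gamma(i,b,\alpha')\,]=\gamma(i,ub,[\alpha,\alpha']).$$
Also $\gamma(i,w,\alpha)=\prod_{b\in\Sigma}\gamma(i,bw,\alpha)$. Since $\mathrm{Alt}(\Sigma)$ is perfect, $\Gamma$ is generated by $t$ and the gates $\gamma(0,b,\alpha)$ with $b\in\Sigma$.

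*Its monolith is $N$.* By Lemma 1(3), a non-trivial normal subgroup contains, for each large $\ell$, the gates $\gamma(i,w,\alpha)$ for some $i$, some $w$ of length $\ell$, and all $\alpha$. Conjugating by powers of $t$ and by gates with empty word gives all gates with words of length $\ell$. Products of these give the gates with shorter words. In particular, every proper quotient of $\Gamma$ is cyclic.

Now consider two subgroups.

- Let $\Lambda_1\cong\bigoplus_{i\ge0}\mathrm{Alt}(\Sigma)$ be generated by the gates with empty word and $i\ge0$. It is commensurated by $t$, and each gate centralises a finite-index subgroup of it. Elements of $[\Lambda_1]$ change no negative coordinate, so $[\Lambda_1]$ does not contain $N$. Thus only alternative (b) of Theorem B holds.

- Consider the sets $\{x:x_i=a_i\text{ for all }i\le j\}$, where $j\in\mathbb Z$ and $a_i=0$ for all sufficiently negative $i$. Under inclusion they form a $6$-regular tree, on which $\Gamma$ acts. So the stabiliser $\Lambda_2$ of $\{x:x_i=0\text{ for all }i\le0\}$ is commensurated. It does not contain $N$, so it is core-free. It contains all gates with $i>0$, so it is micro-supported, and (b) fails by Lemma 1(2). Thus only (a) holds, although $\Lambda_2$ itself is core-free.

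Both subgroups are infinite, core-free and commensurated. So (F) cannot be dropped from Theorem A.

### Theorem A applies to groups with large quotients

Identify $X=\mathbb F_2[[z]]^2$ with the boundary of the rooted $4$-ary tree. The Higman–Thompson group $\mathsf V=V_{4,1}$ is finitely generated and simple [H]. It consists of the homeomorphisms that are locally of the form $x\mapsto z^kx+b$ with $k\in\mathbb Z$ and $b\in\mathbb F_2[z,z^{-1}]^2$.

Any subgroup $Q\le\mathrm{SL}_2(\mathbb F_2[z])$ normalises $\mathsf V$ and meets it trivially. The group $\Gamma=\mathsf V\rtimes Q$ has the finitely generated monolith $\mathsf V$, so (F) holds. It consists of almost automorphisms of the tree, so the tree automorphisms in $\Gamma$ form a commensurated subgroup. This subgroup is infinite and core-free.

Theorem A therefore applies, including when $Q$ is non-abelian free or not finitely generated. By Step 1 in §4, only alternative (c) of Theorem B holds here.

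### Theorem C is sharp

Finite generation is needed. In the weakly branch group of finitary automorphisms of the binary tree, the coordinate flips of $\{0,1\}^{\mathbb N}$ generate an infinite abelian subgroup. Every element of the group centralises a finite-index subgroup of it, so it is commensurated. It is core-free by Lemma 1.

The conclusion cannot be changed to "is commensurate to a normal subgroup". By [P], some finitely generated weakly branch group maps onto the free group of rank two, and hence onto $\mathbb Z[1/2]\rtimes_2\mathbb Z$. The preimage of $\mathbb Z\le\mathbb Z[1/2]$ is commensurated but is not commensurate to a normal subgroup.
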